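\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}

\begin{document}

\title[Three-generator $p$-groups of deficiency zero]{Three-generator $p$-groups of deficiency zero and a cyclotomic obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20D15, 20F05, 11R18}
\keywords{Deficiency zero, Mennicke group, finite $p$-group, cyclic presentation, cyclotomic field}

\begin{abstract}
We modify one relation of the Mennicke groups and obtain finite $3$-groups of deficiency zero that require three generators and have arbitrarily large nilpotency class. We then prove that, for $p\geq 11$, no relator in a balanced presentation of a non-cyclic finite $p$-group is a proper power. Consequently, for these primes no replacement of that relation can produce a $p$-group requiring three generators.
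\end{abstract}

\maketitle

\section{Introduction}

A presentation is balanced if it has equally many generators and relators, and a finite group with such a presentation has deficiency zero. By the Golod--Shafarevich theorem, a $p$-group of deficiency zero is generated by three elements. Examples on two generators exist for every $p$. They include the metacyclic $p$-groups with trivial multiplier \cite{B,W2} and the Macdonald groups \cite{M} with suitable parameters, whose orders and classes were determined by Szechtman \cite{S}.

The situation for three generators is much less clear. The oldest finite examples are the groups
\begin{equation}\label{men}
\langle x,y,z\,|\, x^y=x^a,\ z^x=z^c,\ y^z=y^b\rangle
\end{equation}
of Mennicke \cite{Me}, which were studied further in \cite{JR,Ja,A}. Other families appear in \cite{W,P,J}. The group (\ref{men}) has metacyclic quotients of orders divisible by $a^{|b-1|}-1$, $b^{|c-1|}-1$ and $c^{|a-1|}-1$, so it is very seldom a $p$-group. Johnson and Robertson ask in \cite[Problem 8.12]{Kou} whether any $p$-group of deficiency zero requires three generators when $p\geq 5$. Examples are known for $p=2$ and $p=3$, see \cite{HNO}, but we know of no infinite family for an odd prime.

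In this paper we study what can be achieved by keeping the first two relations of (\ref{men}) and changing the third. A suitable change removes the unwanted primes coming from two of the three metacyclic quotients.

\medskip

\noindent{\bf Theorem A.} {\it Let $p$ be a prime and $n\geq 1$. Put $b=1-p$ if $p$ is odd and $b=3$ if $p=2$. Choose an integer $k\equiv 1\bmod p^{n+1}$ that is divisible by every prime factor $q\neq p$ of $b^{p^n}-1$. Then
$$
G=\langle x,y,z\,|\, x^y=x^{1+p^n},\ z^x=z^b,\ yz^k=zy^bx^{p^n}\rangle
$$
is finite, $G/G'\cong C_{p^n}\times C_p\times C_p$, and $G$ maps onto a $p$-group of class $n+1$. The Sylow $p$-subgroups of $G$ have index $1$ if $p=2$, and index $((p-1)^p+1)/p^2$ if $p$ is odd.

In particular, there are $2$-groups and $3$-groups of deficiency zero that require three generators and have arbitrarily large class.}

\medskip

For instance, $\langle x,y,z\,|\,x^y=x^{10},\ z^x=z^{-2},\ yz^{190}=zy^{-2}x^9\rangle$ is a finite $3$-group. For $p=5$ the index in Theorem A is $41$, whatever the value of $n$.

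One might hope to remove the remaining factor by means of a more complicated third relation. Our second result is a general restriction on balanced presentations that stands in the way. For odd $p$, let $H_p$ denote the non-abelian group of order $p^3$ and exponent $p$.

\medskip

\noindent{\bf Theorem B.} {\it Let $p\geq 5$ be a prime, and let $G$ be a finite group that has a normal Sylow $p$-subgroup and maps onto $C_p\times C_p$. If $p\in\{5,7\}$, assume also that $G$ does not map onto $H_p$. Then no relator in a balanced presentation of $G$ is a $p$th power.}

\medskip

The number of generators in the presentation is arbitrary. The groups $\langle y,z\,|\,z^2,\ y^z=y^3\rangle$ and $\langle y,z\,|\,z^3,\ y^z=y^{-2}\rangle$, of orders $16$ and $27$, show that $2$ and $3$ must be excluded. The analogue of Theorem B for pro-$p$ presentations is false, since for odd $p$ the pro-$p$ group $\langle y,z\,|\,z^p,\ y^z=y^{1+p}\rangle$ is non-cyclic of order $p^3$. Accordingly, the proof uses all primes at once. A presentation with a power relator yields a family of units in a cyclotomic field, and we show that these units are incompatible with complex conjugation.

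\medskip

\noindent{\bf Theorem C.} {\it Let $p\geq 11$ be a prime.

(a) No relator in a balanced presentation of a non-cyclic finite $p$-group is a proper power.

(b) For any integers $m,m',r,r'$ and any word $R$, the group
$$
\langle x,y,z\,|\,(x^m)^y=x^{m'},\ (z^r)^x=z^{r'},\ R\rangle
$$
is not a finite $p$-group requiring three generators.

(c) A non-trivial finite $p$-group has no cyclic presentation in which the number of generators is divisible by $p$.}

\medskip

Thus the presentations in (b) give infinitely many three-generator $p$-groups when $p\leq 3$, and none when $p\geq 11$. These results fall short of settling the question of Johnson and Robertson. They do not exclude presentations of other shapes, and they treat $p=5$ and $p=7$ only under an additional hypothesis.

Our finiteness proof follows Mennicke \cite{Me} in conjugating one relation by the remaining generator. Lemma \ref{key} is what makes this possible for the new third relation. The proof of Theorem B combines the Golod--Shafarevich inequality, Fox calculus \cite{F}, and a logarithmic congruence in the tradition of Kummer. This congruence is related to the integral logarithm of Oliver and Taylor, see \cite{O}, and we prove it directly.

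We write $u^v=v^{-1}uv$ and $[u,v]=u^{-1}u^v$. Powers of relators are understood in the free group on the generators of the presentation.

\section{Finiteness of the modified Mennicke groups}

Throughout this section $a,b,c,k,N$ are integers with $|a|,|b|,|c|\geq 2$ and $k\equiv 1\bmod (c-1)$, and
$$
G=\langle x,y,z\,|\,x^y=x^a,\ z^x=z^c,\ yz^k=zy^bx^N\rangle.
$$
The case $k=1$, $N=0$ is (\ref{men}). Set $B=\langle x,z\rangle$, $z_i=z^{x^i}$ and $Z=\langle z_i\,|\,i\in\Z\rangle$. Since $z_{i+1}=z_i^c$, the group $Z$ is an abelian normal subgroup of $B$, and
\begin{equation}\label{act}
u^x=u^c,\quad u\in Z.
\end{equation}

\begin{lemma}\label{key}
If $i,j\in\Z$ satisfy $(x^i)^{y^b}=x^j$, then
$$
(z_iz^{-1})^y=x^{j-ia}(z_jz^{-1})^k.
$$
\end{lemma}

\begin{proof}
The element $h=y^bx^N$ satisfies $x^{-i}hx^j=h$. As $h=z^{-1}yz^k$, we obtain
$$
z^{-1}yz^k=x^{-i}z^{-1}yz^kx^j=z_i^{-1}x^{-i}yx^jz_j^k=z_i^{-1}yx^{j-ia}z_j^k.
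$$
Multiply on the left by $y^{-1}z_i$ and on the right by $z^{-k}$.
\end{proof}

\begin{theorem}\label{finite}
The group $G$ is finite. Moreover, $Z=\langle z\rangle$, the element $y$ normalizes $\langle x\rangle$, the subgroup $L=\langle x,z^{c-1}\rangle$ is normal in $G$, and
$$
|G/L|=|c-1|\,|b^{|c-1|}-1|.
$$
\end{theorem}

\begin{proof}
Lemma \ref{key} applies to the integers $i=a^{|b|}$ and $j=ia^b$. It gives $u\in Z$ with $u^y\in x^\delta Z$, where $\delta=i(a^b-a)\neq 0$. Conjugating (\ref{act}) by $y$, we get
$$
(u^y)^{x^a}=(u^y)^c.
$$
This is an equation in $B$. Reading it in the cyclic group $B/Z$ shows that $x^e\in Z$, where $e=|(c-1)\delta|>0$. Hence $x^e$ commutes with $z$, that is, $z^{c^e-1}=1$. So $z$ has finite order prime to $c$, and $Z=\langle z\rangle$. It follows that $B$ is finite. Since $x^y=x^a$, the element $y$ normalizes the finite group $\langle x\rangle$.

We may therefore apply Lemma \ref{key} again, with $i=1$ and some $j\geq 0$. This gives
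$$
(z^{c-1})^y=x^{j-a}z^{k(c^j-1)}\in L.
$$
Thus $y$ normalizes the finite group $L$. So does $B$, because $L$ contains $B'=\langle z^{c-1}\rangle$. Hence $L$ is normal in $G$. Since $k\equiv 1\bmod (c-1)$, we have
$$
G/L=\langle y,z\,|\,z^{c-1},\ y^z=y^b\rangle.
$$
This is a semidirect product of cyclic groups of orders $|b^{|c-1|}-1|$ and $|c-1|$.
\end{proof}

\section{The prime factors of the order}

We keep the above notation, with $p,n,b,k$ as in Theorem A and
$$
a=1+p^n,\quad c=b,\quad N=p^n.
$$
Note that $b-1=c-1=\pm p$. The defining relations give $G/G'\cong C_{p^n}\times C_p\times C_p$, where $x$ generates the first factor.

\begin{lemma}\label{ox}
The order of $x$ is a power of $p$.
\end{lemma}

\begin{proof}
Let $K/L'$ be the Sylow $p$-subgroup of $L/L'$, so that $K$ is normal in $G$. As $[z^p,x]=z^{\pm p^2}$, we have $z^p\in K$. Hence $L/K$ is generated by $x$, and its order $r$ is prime to $p$. We first show that $r=1$, working in $G/K$. There
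$$
z^p=1,\quad [z,x]=1,\quad y^z=y^bx^N.
$$
Conjugating $x^y=x^a$ by $z$ gives $x^{y^b}=x^a$. Thus $y^p$ centralizes $x$, and $a^p\equiv 1\bmod r$. Since $a-1$ is prime to $r$, it follows that
$$
(y^bx^N)^p=y^{bp}x^{N(1+a+\cdots+a^{p-1})}=y^{bp}.
$$
Therefore $(y^bx^N)^t=y^{bt}x^N$ whenever $t\equiv 1\bmod p$. Induction on $i$ now gives
$$
y^{z^i}=y^{b^i}x^{iN},\quad i\geq 0.
$$
Taking $i=p$, we see that $x^{pN}$ is a power of $y$. It therefore commutes with $y$, so $r$ divides $pN(a-1)$. This is a power of $p$, whence $r=1$.

We have shown that $L/L'$ is a $p$-group. As $L'\leq Z$, we have $x^{p^s}\in Z$ in $G$ for some $s$. This element commutes with $x$, so its $p$th power is trivial by (\ref{act}).
\end{proof}

\begin{lemma}\label{oz}
The group $L$ is a $p$-group.
\end{lemma}

\begin{proof}
Let $W$ be the largest subgroup of $\langle z\rangle$ of order prime to $p$. We have $L=\langle z^p\rangle\langle x\rangle$, so $W$ is a normal Hall $p'$-subgroup of $L$ by Lemma \ref{ox}. In particular, $W$ is normal in $G$. Suppose that a prime $q$ divides $|W|$. Factoring out $W^q$, we may assume that $|W|=q$.

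The action of $G$ on the cyclic group $W$ factors through $G/G'$. Hence $c^{p^n}\equiv 1\bmod q$, and so $q\mid k$. Also $c\not\equiv 1\bmod q$, so $C_W(x)=1$.

Let $P$ be a Sylow $p$-subgroup of $L$ containing $x$. Then $L=WP$ and $N_W(P)=C_W(P)=1$. By the Frattini argument, $G=W\rtimes N_G(P)$. Thus $G$ acts by affine transformations on $W\cong\F_q$, with $W$ acting by translations and $N_G(P)$ by conjugation.

The element $z$ centralizes $W$, so it acts as a translation. This translation is non-trivial because $W\leq\langle z\rangle$, while $z^k$ acts trivially because $q\mid k$. The group $\langle x\rangle$ has exactly one fixed point, and $y$ fixes that point since it normalizes $\langle x\rangle$. So the point is fixed by $yz^k$ and moved by $zy^bx^N$. This contradicts the third defining relation. Hence $W=1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{finite} and Lemma \ref{oz}, $G$ is finite and the index of a Sylow $p$-subgroup is the $p'$-part of $|b^p-1|$. For $p=2$ we have $b^p-1=8$. For odd $p$ we have $|b^p-1|=(p-1)^p+1$, which is congruent to $p^2$ modulo $p^3$. This gives the stated index, which is $1$ when $p=3$.

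Finally, $b^{p^n}\equiv k\equiv 1\bmod p^{n+1}$. Sending $y$ to $1$ therefore maps $G$ onto
$$
\langle x,z\,|\,x^{p^n},\ z^{p^{n+1}},\ z^x=z^b\rangle\cong C_{p^{n+1}}\rtimes C_{p^n}.
$$
In this group $\gamma_{i+1}=\langle z^{p^i}\rangle$ for $i\geq 1$, so its class is $n+1$.
\end{proof}

\section{Generalities on balanced presentations with a power relator}

In this section and the next, $p$ and $G$ satisfy the hypotheses of Theorem B. We suppose, for a contradiction, that $G$ has a balanced presentation with a relator $w^p$. After adding a generator $z$ and the relator $z^{-1}w$, we may write
\begin{equation}\label{pres}
G=\langle x_0,x_1,\dots,x_d\,|\,z^p,r_1,\dots,r_d\rangle,\quad z=x_0.
\end{equation}
Let $P$ be the largest $p$-quotient of $G$, and let $A=P/P'$.

We use the following form of the Golod--Shafarevich inequality, see \cite[Chapter 7]{K}. Let $F$ be a free pro-$p$ group of rank $e$, and let $I$ be the augmentation ideal of $\F_p[[F]]$. If relators $s_1,\dots,s_l$, with $s_i-1\in I^{m_i}$ and $m_i\geq 2$, define a finite quotient of $F$, then
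\begin{equation}\label{gs}
1-et+t^{m_1}+\cdots+t^{m_l}>0,\quad 0<t<1.
\end{equation}

\begin{lemma}\label{rank}
The group $A$ has rank $2$, and $G$ does not map onto $H_p$.
\end{lemma}

\begin{proof}
Let $e\geq 2$ be the rank of $A$, and regard (\ref{pres}) as a pro-$p$ presentation of $P$. Some $d+1-e$ of the $r_i$ are independent modulo the Frattini subgroup, so they form part of a basis of the free pro-$p$ group. Factoring them out leaves a free pro-$p$ group $F$ of rank $e$ and $e$ relators in its Frattini subgroup, one of which is a $p$th power. So in (\ref{gs}) we may take $m_1=p$ and $m_2=\cdots=m_e=2$.

If $e\geq 4$, then (\ref{gs}) fails at $t=1/2$. If $e=3$, it fails at $t=3/5$, where $1-3t+2t^2+t^5=-7/3125$. Thus $e=2$.

For $p\in\{5,7\}$ the second assertion is a hypothesis. Let $p\geq 11$ and suppose that $G$, and hence $P$, maps onto $H_p$. The kernel of $F\to H_p$ is $F^p\gamma_3(F)$, which is contained in $1+I^3$. We may then take $m_2=3$. But $1-2t+t^3+t^{11}<0$ at $t=7/10$.
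\end{proof}

Let $J=(\partial r_i/\partial x_j)$, where $1\leq i\leq d$ and $0\leq j\leq d$, be the matrix of Fox derivatives, with entries mapped into $\Z[A]$. We recall two standard facts \cite{F}. First,
\begin{equation}\label{fox}
\sum_{j=0}^dJ_{ij}(x_j-1)=0,\quad 1\leq i\leq d.
\end{equation}
Second, let $\chi$ be a homomorphism from $A$ to the unit group of a commutative ring. Then the assignment
\begin{equation}\label{aff}
x_j\mapsto\begin{pmatrix}\chi(x_j)&v_j\\0&1\end{pmatrix}
\end{equation}
sends all of $r_1,\dots,r_d$ to the identity if and only if $\chi(J)v=0$.

Let $\rho_j$ be the determinant of the matrix obtained from $J$ by deleting column $j$, and put $\rho=\rho_0$. Write $\epsilon$ for the augmentation of $\Z[A]$. The exponent sums in (\ref{pres}) show that $G/G'$ has order $p|\epsilon(\rho)|$ and that its quotient by $\langle z\rangle$ has order $|\epsilon(\rho)|$. Hence $z$ has order $p$ in $A$.

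An element of order $p$ in a finite abelian $p$-group lies in a cyclic direct factor. By Lemma \ref{rank}, we can therefore write
$$
A=\langle g\rangle\times\langle h\rangle,\quad z=g^M,
$$
where $g$ has order $pM$ and $h$ has order $N\geq p$. From now on $N$ has this meaning. We have $\epsilon(\rho)=\mu MN$ for an integer $\mu$ prime to $p$.

\begin{lemma}\label{shape}
There is a polynomial $D\in\Z[X,Y]$ such that
$$
\rho=\mu(1+g+\cdots+g^{M-1})(1+h+\cdots+h^{N-1})+(z-1)D(g,h).
$$
\end{lemma}

\begin{proof}
Let $\chi$ be a non-trivial complex character of $A/\langle z\rangle$. The vector $(\chi(x_j)-1)_{1\leq j\leq d}$ is non-zero, so (\ref{fox}) gives $\chi(\rho)=0$. The trivial character takes the value $\mu MN$ on $\rho$. Hence the image of $\rho$ in $\Z[A/\langle z\rangle]$ is $\mu$ times the sum of the group elements.
\end{proof}

\section{The cyclotomic obstruction}

Fix a primitive root of unity $\eta$ of order $pM$, and put $\zeta=\eta^M$ and $\pi=\eta-1$. Let $E$ be the field generated over $\Q$ by $\eta$ and the $N$th roots of unity. It is a cyclotomic field of $p$-power conductor, so it has a single prime above $p$. We regard $E$ as a subfield of its completion $E_p$ at that prime. The ring $\mathcal O=\Z_p[\eta]$ is a discrete valuation ring with uniformizer $\pi$ and residue field $\F_p$, in which $p$ has valuation $M(p-1)\geq 4$.

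For each $\xi$ with $\xi^N=1$, let $\chi_\xi$ be the character of $A$ given by $g\mapsto\eta$, $h\mapsto\xi$, and set
$$
U_\xi=\frac{\chi_\xi(\rho)}{\zeta-1}.
$$
By Lemma \ref{shape},
\begin{equation}\label{U}
U_1=D(\eta,1)+\frac{\mu N}{\pi},\qquad U_\xi=D(\eta,\xi)\quad\text{if }\xi\neq 1.
\end{equation}
So all $U_\xi$ are algebraic integers, congruent to $D(1,1)$ modulo the prime above $p$. Moreover, (\ref{fox}) and Cramer's rule give
\begin{equation}\label{minors}
\chi_\xi(\rho_j)=(-1)^jU_\xi\,(\chi_\xi(x_j)-1),\quad 0\leq j\leq d.
\end{equation}

\begin{prop}\label{units}
Every $U_\xi$ is a unit in the ring of integers of $E$.
\end{prop}

\begin{proof}
Suppose first that $U_\xi$ lies in a prime ideal whose residue field $\mathbb K$ has characteristic different from $p$. By (\ref{minors}), the kernel of $\chi_\xi(J)$ over $\mathbb K$ has dimension at least $2$. Since $\zeta\neq 1$ in $\mathbb K$, every assignment (\ref{aff}) sends $z^p$ to the identity. Thus the space of derivations from $G$ to $\mathbb K$, on which $G$ acts via $\chi_\xi$, has dimension at least $2$. The inner derivations form a space of dimension $1$, so $H^1(G,\mathbb K)\neq 0$.

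On the other hand, the normal Sylow $p$-subgroup $S$ of $G$ maps onto $A$, so it has no non-zero fixed points on $\mathbb K$. Also $H^1(S,\mathbb K)=0$, because $|S|$ is invertible in $\mathbb K$. The inflation--restriction sequence gives $H^1(G,\mathbb K)=0$, a contradiction.

It remains to consider the prime above $p$, and it suffices to treat $U_1$. The elements $\chi_1(x_j)-1$ generate the ideal $\pi\mathcal O$. By (\ref{minors}), the maximal minors of $\chi_1(J)$ generate $U_1\pi\mathcal O$. Modulo $\pi$, the matrix $\chi_1(J)$ is the matrix of exponent sums of the $r_i$ modulo $p$. Its kernel is $\mathrm{Hom}(G,\F_p)$, which has dimension $2$. Hence the elementary divisors of $\chi_1(J)$ over $\mathcal O$ are $1,\dots,1,U_1\pi$.

Suppose that $\pi$ divides $U_1$, and put $\Lambda=\mathcal O/\pi^2\mathcal O\cong\F_p[T]/(T^2)$. The form of the elementary divisors shows that every vector in the kernel of $\chi_1(J)$ over $\F_p$ lifts to a vector in its kernel over $\Lambda$. The map
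$$
\phi(u)=(\chi_1(u)-1)/\pi \bmod \pi
$$
is a non-zero element of $\mathrm{Hom}(G,\F_p)$. Choose $\psi\in\mathrm{Hom}(G,\F_p)$ independent of $\phi$, and lift it to a vector $v$ in the kernel over $\Lambda$. The matrices (\ref{aff}) then lie in
$$
H=\left\{\begin{pmatrix}1+\pi s&t\\0&1\end{pmatrix}\ \Big|\ s,t\in\Lambda\right\}.
$$
This group is non-abelian of order $p^3$ and exponent $p$, so $H\cong H_p$ and (\ref{aff}) defines a homomorphism $G\to H$. Its composite with the Frattini quotient map of $H$ is $(\phi,\psi)$, so it is surjective. This contradicts Lemma \ref{rank}.
\end{proof}

Let $\log$ denote the $p$-adic logarithm on the units of the valuation ring of $E_p$. It is a homomorphism, it vanishes on roots of unity, and it is given by the usual series on principal units.

\begin{lemma}\label{log}
If $f\in\mathcal O[Y]$ and $f(1)$ is a unit, then
$$
\sum_{\xi^N=1}\xi^{-1}\log f(\xi)\in N\mathcal O.
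$$
\end{lemma}

\begin{proof}
As $\sum\xi^{-1}=0$, we may divide $f$ by $f(1)$ and write $f=1-m$, where $m\in\mathcal O[Y]$ and $m(1)=0$. Each $m(\xi)$ has positive valuation, so $\log f(\xi)=-\sum_{l\geq 1}m(\xi)^l/l$. Write $m^l=\sum_ic_{l,i}Y^i$. Then
$$
\sum_{\xi^N=1}\xi^{-1}m(\xi)^l=N\sum_{i\equiv 1\bmod N}c_{l,i}.
$$
Differentiating $m^l$ shows that $ic_{l,i}\in l\mathcal O$. If $i\equiv 1\bmod N$ then $p\nmid i$, so $c_{l,i}\in l\mathcal O$. The sum in the statement is therefore a convergent series with all terms in $N\mathcal O$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let a bar denote complex conjugation in $E$. By Proposition \ref{units}, $U_\xi/\overline{U_\xi}$ is an algebraic integer all of whose conjugates have absolute value $1$. It is a root of unity by Kronecker's theorem \cite[Lemma 1.6]{Wa}, so
\begin{equation}\label{real}
\log U_\xi=\log\overline{U_\xi}.
\end{equation}
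Apply Lemma \ref{log} to $f(Y)=D(\eta,Y)$ and to $f^*(Y)=D(\eta^{-1},Y^{N-1})$, and subtract. For $\xi\neq 1$ we have $f(\xi)=U_\xi$ and $f^*(\xi)=\overline{U_\xi}$, so these terms cancel by (\ref{real}). Hence
$$
\log f(1)-\log f^*(1)\in N\mathcal O.
$$
Put $\alpha=\mu N/(\pi U_1)$, and note that $\alpha\pi\mathcal O=N\mathcal O$. By (\ref{U}), $f(1)=U_1(1-\alpha)$ and $f^*(1)=\overline{U_1}(1-\overline\alpha)$. Using (\ref{real}) for $\xi=1$, we deduce that
\begin{equation}\label{last}
\log(1-\alpha)-\log(1-\overline\alpha)\in\alpha\pi\mathcal O.
\end{equation}

We now compute the left hand side directly. Let $\nu\geq 4$ be the valuation of $p$ in $\mathcal O$. The elements $\alpha$ and $\overline\alpha$ have the same valuation, which is at least $\nu-1$. If $l\geq 2$ and $p^s$ is the largest power of $p$ dividing $l$, then $l-1\geq\max\{1,4s\}$, so $(l-1)(\nu-1)>s\nu$. Thus $\alpha^l/l$ and $\overline\alpha^{\,l}/l$ lie in $\alpha\pi\mathcal O$. Furthermore, $\overline\pi=-\pi/\eta$ and $\overline{U_1}\equiv U_1\bmod\pi$, so
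$$
\overline\alpha=-\eta\,(U_1/\overline{U_1})\,\alpha\equiv-\alpha\mod\alpha\pi\mathcal O.
$$
It follows that the left hand side of (\ref{last}) is congruent to $-2\alpha$ modulo $\alpha\pi\mathcal O$. Since $\alpha\neq 0$ and $p$ is odd, this contradicts (\ref{last}).
\end{proof}

\section{The case when $p\geq 11$}

\begin{proof}[Proof of Theorem C]
(a) Suppose that $w^l$ is a relator, where $l\geq 2$. Then $l$ divides the determinant of the matrix of exponent sums, which is, up to sign, the order of the abelianization. So $l$ is a power of $p$, and the relator is a $p$th power. A non-cyclic finite $p$-group maps onto $C_p\times C_p$, so this contradicts Theorem B.

(b) Suppose that the group is a finite $p$-group requiring three generators. All exponent sums of its relators are then divisible by $p$, and in particular $p\mid r'-r$. The quotient by the normal closure of $x$ is a non-cyclic finite $p$-group with the balanced presentation
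$$
\langle y,z\,|\,z^{r'-r},\ R(1,y,z)\rangle.
$$
This contradicts Theorem B.

(c) Let $K=\langle x_i\,|\,w_i\rangle$, where $i$ runs through $\Z/pm\Z$ and $w_i$ is obtained from $w_0$ by adding $i$ to all subscripts. Suppose that $K$ is a non-trivial finite $p$-group. Let a group $\langle t\rangle$ of order $p$ act on $K$ by $x_i^t=x_{i+m}$. Then $K\rtimes\langle t\rangle$ is a finite $p$-group. It has more than one subgroup of order $p$, so it is not cyclic. Substituting $x_{i+jm}=x_i^{t^j}$ gives it the balanced presentation
$$
\langle x_0,\dots,x_{m-1},t\,|\,t^p,w_0,\dots,w_{m-1}\rangle,
$$
contrary to (a).
\end{proof}

The proof of (b) also applies to $p=5$ and $p=7$, provided the quotient by the normal closure of $x$ does not map onto $H_p$. We do not know whether this proviso can be removed.

\end{document}
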